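\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\ch}{{\mathcal H}}
\newcommand{\cl}{{\mathcal L}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\cz}{{\mathcal Z}}
\DeclareMathOperator{\tr}{tr}

\title{The m\'enage problem with any number of forbidden seats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{discordant permutation, rook polynomial, permanent, circulant, Yang--Baxter equation}
\subjclass[2020]{05A05, 05A15, 15A15, 82B23}

\begin{abstract}
We count the permutations of $\Z/n\Z$ which avoid $k$ consecutive displacements, for every $k$. The rook polynomial of the forbidden board is a power sum over the $2^{k-1}$ polynomial solutions of one explicit quadratic congruence. This gives formulas for the number of discordant permutations and for the permanent of the circulant with $k$ consecutive ones, and it contains Touchard's formula as the case $k=2$. As applications, we compute the rook numbers of index less than $2n/(k-1)$ in polynomial time, and we determine the order of the shortest recurrence for the rook polynomials when $k-1$ is prime. The proof shows that the transfer matrix of the problem belongs to a commuting family built from the Yang--Baxter equation.
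\end{abstract}

\maketitle

\section{Introduction}

A permutation $\sigma$ of $\Z/n\Z$ is $k$-discordant if $\sigma(i)-i\notin\{0,\ldots,k-1\}$ for all $i$. Counting these permutations is the generalized m\'enage problem. By inclusion-exclusion, it reduces to finding the rook polynomial of the circular board formed by $k$ consecutive diagonals. The leading coefficient of this polynomial is the permanent of the circulant with $k$ consecutive ones. We refer to {\sc Riordan} \cite{RiordanBook} and {\sc Shevelev} \cite{Shevelev} for the history of the subject.

The problem has been solved one value of $k$ at a time. The case $k=1$ is that of derangements. The case $k=2$ is the probl\`eme des m\'enages of {\sc Lucas} \cite{Lucas}, for which {\sc Touchard} \cite{Touchard} gave a formula, proved by {\sc Kaplansky} \cite{Kaplansky}. Its rook polynomial is a Chebyshev polynomial, that is, the sum of the $n$-th powers of the roots of a quadratic equation. The cases $k=3$, $4$ and $5$ are treated in {\sc Riordan} \cite{Riordan}, {\sc Whitehead} \cite{Whitehead} and {\sc Santmyer} \cite{Santmyer}. {\sc Zeilberger} \cite{Zeilberger} automated the computation and listed the generating functions for $k\leq 6$. For the permanents, {\sc Metropolis, Stein and Stein} \cite{MSS} gave recurrences for $k\leq 9$. Permutations with bounded displacement, which correspond to straight boards, are studied in {\sc Lehmer} \cite{Lehmer} and {\sc Kl{\o}ve} \cite{Klove}.

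For general $k$, the rook polynomial is known to be the trace of the $n$-th power of a matrix whose size is exponential in $k$; see \cite{MSS}, {\sc Stanley} \cite[Section 4.7]{Stanley} and {\sc Kamenetskii} \cite{Kamenetskii}. This shows that recurrences exist, see also {\sc Canfield and Wormald} \cite{CW}. To our knowledge, no description of the spectrum of this matrix for general $k$ has been published, and hence no analogue of the quadratic equation behind Touchard's formula.

We give this description. The eigenvalues are, up to a normalization, the numbers $p(0)$, where $p$ runs over the polynomials of degree $k$ with two prescribed leading coefficients such that:
\[
p(u)\,p(u-1)\equiv (u-1)^{k+1}(u+1)^{k-1}\pmod{u^{k-1}},
\]
see Theorem \ref{theo:main}. This is a system of $k-1$ quadratic equations in $k-1$ unknowns. One of its solutions can be expanded in polynomial time, which gives the algorithm of Theorem \ref{theo:algo}. Expanding all of them gives the bounds of Theorem \ref{theo:order} on the order of recurrences.

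The tools come from quantum integrable systems. Commuting transfer matrices go back to {\sc Baxter} \cite{Baxter}. Fusion and the quantum determinant are presented in {\sc Kulish and Sklyanin} \cite{KS}. For the Heisenberg chain with a numerical twist, the description of the spectrum by quadratic equations comes from the separation of variables of {\sc Sklyanin} \cite{Sklyanin}, see {\sc Maillet and Niccoli} \cite[Theorem 4.2]{MN}. The homogeneous chain is studied in {\sc Mukhin, Tarasov and Varchenko} \cite{MTV}. One may expect such a structure here because the Cauchy integral for a band permanent has the shape of a fishing-net diagram of {\sc Zamolodchikov} \cite{Zam}. The new point is that the transfer matrix of rook placements is the value at $0$ of a commuting family whose twist has operator entries. We obtain this twist by adding one infinite-dimensional site and restricting to Whittaker vectors, in the sense of {\sc Kostant} \cite{Kostant}. All the algebraic identities that we need are proved below.

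Section \ref{sec:main} states the results. Section \ref{sec:bezout} counts the solutions of the congruence and Section \ref{sec:transfer} introduces the transfer matrix. The main formula is proved in Section \ref{sec:proof} and its applications in Section \ref{sec:small}. In Section \ref{sec:ex} we solve the congruence for $k\leq 4$.

\section{Main results}\label{sec:main}

Let $k\geq 2$ and set $L=k-1$. For $n\geq k$, we consider the board:
\[
B_{n,k}=\big\{(i,j)\in(\Z/n\Z)^2;\ j-i\in\{0,\ldots,k-1\}\big\}.
\]
We denote by $r_j=r_j(n,k)$ the number of ways to place $j$ rooks on $B_{n,k}$, no two in the same row or column. The rook polynomial is $R_{n,k}(x)=\sum_{j=0}^n r_jx^j$. The coefficient $r_n$ is the permanent of the circulant with $k$ consecutive ones. We denote by $U_{n,k}$ the number of $k$-discordant permutations.

Set $\Delta(u)=(u-1)^{k+1}(u+1)^{k-1}$. For $y\in\C$, we look for the polynomials:
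\begin{equation}\label{eq:shape}
p(u)=-2u^k+(y+2-k)\,u^{k-1}+\sum_{i=0}^{k-2}c_iu^i
\end{equation}
which satisfy:
\begin{equation}\label{eq:cong}
p(u)\,p(u-1)\equiv\Delta(u)\pmod{u^{k-1}}.
\end{equation}
Comparing the coefficients of $1,u,\ldots,u^{L-1}$ gives $L$ equations in the unknowns $c_0,\ldots,c_{L-1}$. We write $\cz_k(y)$ for the list of their complex solutions, repeated according to multiplicity.

\begin{prop}\label{prop:count}
For every $y\in\C$, the list $\cz_k(y)$ has $2^{k-1}$ elements.
\end{prop}

Our main result is the following. Its proof is given in Section \ref{sec:proof}.

\begin{theo}\label{theo:main}
Let $n\geq k\geq 2$. For every $y\in\C$, we have:
\begin{equation}\label{eq:main}
\sum_{j=0}^n r_j(n,k)\,y^{n-j}=\sum_{p\in\cz_k(y)}p(0)^n.
\end{equation}
\end{theo}

For a permutation $\sigma$, let $N(\sigma)$ be the number of $i$ such that $(i,\sigma(i))\in B_{n,k}$. Recall that $\sum_\sigma z^{N(\sigma)}=\sum_j r_j\,(n-j)!\,(z-1)^j$, see \cite[Section 2.3]{Stanley}. Since $m!=\int_0^\infty s^me^{-s}\,ds$, we get the next Corollary.

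\begin{cor}\label{cor:menage}
Let $n\geq k\geq 2$. For $z\neq 1$, we have:
\[
\sum_\sigma z^{N(\sigma)}=(z-1)^n\int_0^\infty e^{-s}\sum_{p\in\cz_k(s/(z-1))}p(0)^n\,ds.
\]
The number of $k$-discordant permutations and the permanent are given by:
\[
U_{n,k}=(-1)^n\int_0^\infty e^{-s}\sum_{p\in\cz_k(-s)}p(0)^n\,ds
\quad\text{and}\quad
r_n(n,k)=\sum_{p\in\cz_k(0)}p(0)^n.
\]
\end{cor}

For small $x=1/y$, one term dominates in \eqref{eq:main}. To describe it, let $q$ be a polynomial in $u$ whose coefficients are power series in $x$, with $q(0)$ invertible. Let $J_q$ be the Taylor polynomial of degree $L-1$ of $\Delta/q$ at $u=0$, and set:
\begin{equation}\label{eq:Psi}
\Psi(q)(u)=(1+kx-2xu)(u+1)^L+x^2J_q(u+1).
\end{equation}

\begin{theo}\label{theo:algo}
Let $n\geq k\geq 2$. Set $q_0=(u+1)^L$ and $q_{m+1}=\Psi(q_m)$.
\begin{itemize}
\item[a)] There is a series $\Lambda\in\Z[[x]]$ such that $q_m(0)\equiv\Lambda\pmod{x^{2m+1}}$ for all $m$. For $j<2n/(k-1)$, the rook number $r_j(n,k)$ is the coefficient of $x^j$ in $\Lambda^n$.
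\item[b)] For $j<2n/(k-1)$, the number $r_j(n,k)$ can be computed in time polynomial in $k$, $j$ and $\log n$.
\end{itemize}
\end{theo}

In comparison, the transfer matrix method takes time exponential in $k$, and the general method of {\sc Patel and Regts} \cite{PR} for graphs of bounded degree takes time exponential in $j$.

\begin{rem}
Let $3\leq k\leq\sqrt n/4$ and $J=\lceil 2n/L\rceil$, so that $32k\leq J\leq n$. By the Bonferroni inequalities, the sum $\sum_{j<J}(-1)^jr_j\,(n-j)!$ differs from $U_{n,k}$ by at most $r_J\,(n-J)!\leq n!\,k^J/J!\leq n!\,(e/32)^J$. The van der Waerden bound on permanents gives $U_{n,k}\geq n!\,(1-k/n)^n\geq n!\,e^{-J/16}$. Hence $U_{n,k}$ can be computed with relative error at most $100^{-n/k}$ in time polynomial in $n$.
\end{rem}

Let $\nu(k)$ be the least order of a linear recurrence, with coefficients in $\C(x)$ not depending on $n$, which is satisfied by $R_{n,k}(x)$ for all large $n$. We denote by $\varphi$ Euler's function.

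\begin{theo}\label{theo:order}
Let $k\geq 2$.
\begin{itemize}
\item[a)] We have $2^{\varphi(k-1)}\leq\nu(k)\leq 2^{k-1}$.
\item[b)] If $k-1$ is prime, then $\nu(k)=2^{k-1}$.
\end{itemize}
\end{theo}

Theorems \ref{theo:algo} and \ref{theo:order} are proved in Section \ref{sec:small}.

\begin{rem}
Theorem \ref{theo:order} shows that the exponential number of terms in \eqref{eq:main} cannot be avoided in a power sum formula. We do not determine $\nu(k)$ when $k-1$ is composite, and we do not obtain a polynomial time algorithm for the exact value of $U_{n,k}$.
\end{rem}

\section{Proof of Proposition \ref{prop:count}}\label{sec:bezout}

We shall need a deformation of the congruence. Let $\cd$ be the connected open set of pairs $(y,\xi)\in\C\times\C^L$ with $|\xi_j|<1/2$ for all $j$. We set:
\[
D_\xi(u)=\prod_{j=1}^L(u-\xi_j)
\quad\text{and}\quad
\Delta_\xi(u)=(u-1)^2\prod_{j=1}^L\big((u-\xi_j)^2-1\big).
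\]
Let $\cz_k(y,\xi)$ be the list, with multiplicities, of the polynomials:
\begin{equation}\label{eq:shapexi}
p(u)=-2u^k+\Big(y+2-k+2\sum_{j=1}^L\xi_j\Big)u^{L}+\sum_{i=0}^{L-1}c_iu^i
\end{equation}
such that $D_\xi$ divides $p(u)p(u-1)-\Delta_\xi(u)$. Notice that $\cz_k(y,0)=\cz_k(y)$.

We use the following classical consequence of B\'ezout's theorem and of the residue formula for sums over zeros, see \cite[Chapter 5]{GH}. Consider $L$ quadratic equations in $L$ unknowns, whose coefficients are holomorphic functions of a parameter. Assume that, for each value of the parameter, the homogeneous parts of degree two have no common zero other than $0$. Then there are $2^L$ solutions counted with multiplicity, and the sum over them of any polynomial in the unknowns is holomorphic in the parameter.

\begin{lem}\label{lem:bezout}
For $(y,\xi)\in\cd$, the list $\cz_k(y,\xi)$ has $2^L$ elements. For every $n\geq 0$, the function $\sum_{p\in\cz_k(y,\xi)}p(0)^n$ is holomorphic on $\cd$.
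\end{lem}

\begin{proof}
The equations are the $L$ coefficients of the remainder of $p(u)p(u-1)-\Delta_\xi(u)$ modulo $D_\xi$. They are polynomial in $(y,\xi)$. Their parts of degree two in the unknowns are the coefficients of the remainder of $c(u)c(u-1)$, where $c(u)=\sum_{i<L}c_iu^i$.

Assume that $c\neq 0$ and that $D_\xi$ divides $c(u)c(u-1)$. Then $c$ has at least $L$ roots, counted with multiplicity, in the union of the disjoint discs $\{|u|<1/2\}$ and $\{|u+1|<1/2\}$. This is impossible since $\deg c<L$.
\end{proof}

Proposition \ref{prop:count} is the case $\xi=0$.

\section{The transfer matrix}\label{sec:transfer}

Let $V=\C^2$, with basis $(v_0,v_1)$ and matrix units $E_{ab}$, so that $E_{ab}v_b=v_a$. The vector $v_1$ stands for a free column and $v_0$ for a column which holds a rook. Let $\varepsilon$ be the linear form with $\varepsilon(v_0)=\varepsilon(v_1)=1$. We set $\ch=V^{\otimes L}$, and we denote by $S$ the sum over the $L$ factors of $\ch$ of the operator $E_{01}$ acting on that factor. We define an operator on $\ch$ by:
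\begin{equation}\label{eq:W}
W(y)\,w=(\varepsilon\otimes\mathrm{Id})\Big(\big((y+S)w\big)\otimes v_1+w\otimes v_0\Big),
\end{equation}
where $\varepsilon$ is applied to the first of the $L+1$ factors.

\begin{lem}\label{lem:trace}
For $n\geq k$, we have $\tr W(y)^n=\sum_j r_j\,y^{n-j}$.
\end{lem}

\begin{proof}
Since $n\geq k$, rook placements on $B_{n,k}$ are in bijection with the rook placements on the strip $\{(i,j)\in\Z^2;\ 0\leq j-i\leq L\}$ which are invariant under translation by $(n,n)$. Read such a placement row by row. The state before row $i$ is the basis vector of $\ch$ which records which of the columns $i,\ldots,i+L-1$ hold a rook from an earlier row.

At row $i$, the column $i+L$ is added as a free column. Then either the row is left empty, with weight $y$, or a rook is put in one of the old free columns, or a rook is put in the new column. Finally, the column $i$ is forgotten. These three choices are the three terms of \eqref{eq:W}.

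Every column is free when it enters, so the states are determined by the placement. Hence closed walks of length $n$ are in bijection with invariant placements. A placement with $j$ rooks per period has weight $y^{n-j}$.
\end{proof}

For a $2\times2$ matrix $X$, let $\Theta(X)$ be the operator on $\ch$ defined by:
\[
\Theta(X)(w_1\otimes\cdots\otimes w_L)=w_2\otimes\cdots\otimes w_L\otimes Xw_1.
\]
Set $g=1+E_{01}$. The matrix $E_{a0}g=E_{a0}+E_{a1}$ is the map $v\mapsto\varepsilon(v)v_a$. So \eqref{eq:W} can be written as:
\begin{equation}\label{eq:W2}
W(y)=\Theta(E_{10}g)\,(y+S)+\Theta(E_{00}g).
\end{equation}

\section{Proof of Theorem \ref{theo:main}}\label{sec:proof}

\subsection{A commuting family}

We regard $2\times2$ matrices with operator entries as acting on an auxiliary copy of $V$, and we denote by $\tr_V$ the sum of their diagonal entries.

Let $(e_{ab})_{a,b\in\{0,1\}}$ be a representation of $\mathfrak{gl}_2$, that is, operators such that $[e_{ab},e_{cd}]=\delta_{bc}e_{ad}-\delta_{da}e_{cb}$. Its Lax matrix is:
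\[
\cl(u)=u+\sum_{a,b}E_{ab}\otimes e_{ba}
=\begin{pmatrix}u+e_{00}&e_{10}\\ e_{01}&u+e_{11}\end{pmatrix}.
\]
Given two auxiliary spaces, indicated by the subscripts $1$ and $2$, let $P$ be the operator which exchanges them. We have the standard relations:
\begin{gather}
(u-v+P)\,\cl_1(u)\cl_2(v)=\cl_2(v)\cl_1(u)\,(u-v+P),\label{eq:RLL}\\
[E_{01}\otimes1+1\otimes e_{01},\,\cl(u)]=0.\label{eq:inv}
\end{gather}
They are checked in Section \ref{sec:app}.

We use two kinds of representations. On the $j$-th factor of $\ch$ we take $e_{ab}=E_{ab}$. The Lax matrix is then $\cl^{(j)}(u)=u+P^{(j)}$, where $P^{(j)}$ exchanges the auxiliary space and the $j$-th factor. On the space $\C[[s]]$ of formal power series we take, with $\partial=d/ds$:
\begin{equation}\label{eq:rep}
e_{01}=\partial,\qquad e_{10}=-s^2\partial-s,\qquad e_{00}=-s\partial-1,\qquad e_{11}=s\partial.
\end{equation}
These operators form a representation, since $[s\partial,e_{01}]=-e_{01}$, $[s\partial,e_{10}]=e_{10}$ and $[e_{01},e_{10}]=-2s\partial-1=e_{00}-e_{11}$. We denote its Lax matrix by $\cl^*(u)$.

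Fix $(y,\xi)\in\cd$. We define two matrices whose entries are operators on $\ch$:
\[
M(u)=\cl^{(1)}(u-\xi_1)\cdots\cl^{(L)}(u-\xi_L)
\quad\text{and}\quad
K(u)=\begin{pmatrix}1-u&0\\ y+S&-u\end{pmatrix},
\]
and we set:
\begin{equation}\label{eq:tau}
\tau(u)=\tr_V\big(M(u)K(u)\,g\big).
\end{equation}

\begin{lem}\label{lem:top}
The operator $\tau(u)$ is a polynomial in $u$ of degree $k$. Its coefficients of $u^k$ and $u^L$ are the scalars which appear in \eqref{eq:shapexi}. If $\xi=0$, then $\tau(0)=W(y)$.
\end{lem}

\begin{proof}
We have $K(u)=-u+E_{00}+(y+S)E_{10}$ and $M(u)=u^L+u^{L-1}\sum_j(P^{(j)}-\xi_j)+\cdots$. The coefficient of $u^k$ in $\tau(u)$ is $-\tr g=-2$. Since $\tr_V(P^{(j)}g)$ is $g$ acting on the $j$-th factor, the coefficient of $u^L$ is:
\[
1+(y+S)-(L+S)+2\sum_j\xi_j=y+2-k+2\sum_j\xi_j.
\]

If $\xi=0$, then $M(0)=P^{(1)}\cdots P^{(L)}$. For a numerical matrix $X$ acting on the auxiliary space, $M(0)X$ sends $v\otimes w_1\otimes\cdots\otimes w_L$ to $w_1\otimes w_2\otimes\cdots\otimes w_L\otimes Xv$. Hence $\tr_V(M(0)X)=\Theta(X)$, and we conclude with \eqref{eq:W2}.
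\end{proof}

The matrix $K$ does not commute with the entries of $M$. To handle this, we work on $\ch[[s]]$ and set:
\[
\cm(u)=M(u)\,\cl^*(u)\,g\quad\text{and}\quad t(u)=\tr_V\cm(u).
\]
For $w\in\ch$, let $\Phi_w=e^{-s(y+S)}w\in\ch[[s]]$. This is the only element of the kernel of $\partial+y+S$ whose value at $s=0$ is $w$.

\begin{lem}\label{lem:commute}
We have $t(u)\Phi_w=-\Phi_{\tau(u)w}$ for all $w\in\ch$. Furthermore, the operators $\tau(u)$, $u\in\C$, commute with each other.
\end{lem}

\begin{proof}
By \eqref{eq:inv}, and because $g$ commutes with $E_{01}$, the matrix $\cm(u)$ commutes with $E_{01}\otimes 1+1\otimes(S+\partial)$. Taking $\tr_V$, we see that $t(u)$ commutes with $S+\partial$. So $t(u)\Phi_w$ lies in the kernel of $\partial+y+S$, and it remains to find its value at $s=0$.

By \eqref{eq:rep}, applying the four entries of $\cl^*(u)$ to $\Phi_w$ and setting $s=0$ gives:
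\[
\begin{pmatrix}(u-1)w&0\\ -(y+S)w&uw\end{pmatrix}=-K(u)w.
\]
The entries of $M(u)$ do not involve $s$. Hence the value of $t(u)\Phi_w$ at $s=0$ is $-\tau(u)w$.

Lax matrices attached to different factors have commuting entries, so:
\begin{equation}\label{eq:product}
\cm_1(u)\cm_2(v)=\Big(\prod_{j=1}^L\cl^{(j)}_1(u-\xi_j)\cl^{(j)}_2(v-\xi_j)\Big)\,\cl^*_1(u)\cl^*_2(v)\,(g\otimes g),
\end{equation}
with the product ordered by increasing $j$. Since $g\otimes g$ commutes with $P$, it follows that $\cm$ satisfies \eqref{eq:RLL}. The numerical matrix $u-v+P$ is invertible for $u-v\neq\pm1$. Multiplying by its inverse and taking the trace over both auxiliary spaces gives $t(u)t(v)=t(v)t(u)$. This extends to all $u,v$ since both sides are polynomials. The first part of the Lemma transfers this identity to $\tau$.
\end{proof}

\subsection{The quadratic relation}

\begin{lem}\label{lem:fusion}
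The operator-valued polynomial $\tau(u)\tau(u-1)-\Delta_\xi(u)$ is divisible by $D_\xi(u)$.
\end{lem}

\begin{proof}
Let $\chi=v_0\otimes v_1-v_1\otimes v_0$, in the tensor product of the two auxiliary spaces. The line $\C\chi$ is the kernel of $1+P$. By \eqref{eq:RLL} with $v=u-1$, the matrix $\cl_1(u)\cl_2(u-1)$ preserves this line. Reading the coefficient of $v_0\otimes v_1$, we find that it acts on this line by the operator:
\[
d(u)=(u+e_{00})(u-1+e_{11})-e_{10}e_{01}.
\]
For the representation $V$, we get $d(u)=u^2-1$. For the representation \eqref{eq:rep}, we have $e_{10}e_{01}=-(s\partial)^2$, and thus:
\[
d(u)=(u-1-s\partial)(u-1+s\partial)+(s\partial)^2=(u-1)^2.
\]
We also have $(g\otimes g)\chi=\chi$.

So, for $v=u-1$, all the factors of \eqref{eq:product} are block triangular. The trace $t(u)t(u-1)$ of their product is the sum of two terms. The line $\C\chi$ contributes $\Delta_\xi(u)$. The other term is the trace of the product of the matrices induced on the quotient $(V\otimes V)/\C\chi$.

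Now observe that:
\[
\cl_1^{(j)}(0)\cl_2^{(j)}(-1)=P_1^{(j)}\big(P_2^{(j)}-1\big)=(P-1)P_1^{(j)}.
\]
The image of $P-1$ is $\C\chi$, so this matrix induces $0$ on the quotient. Therefore the matrix induced by the $j$-th factor of \eqref{eq:product} is divisible by $u-\xi_j$, and the second term is divisible by $D_\xi(u)$. To conclude, apply $t(u)t(u-1)$ to $\Phi_w$, use Lemma \ref{lem:commute} and set $s=0$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}

By the three Lemmas above, the eigenvalue of $\tau(u)$ on a common eigenvector is an element of $\cz_k(y,\xi)$. We must show that all the solutions occur, with the right multiplicities.

\begin{lem}\label{lem:simple}
There exist $u_0\in\C$ and $(y,\xi)\in\cd$ such that $\tau(u_0)$ has $2^L$ distinct eigenvalues.
\end{lem}

\begin{proof}
The operator $\tau(u)$ is an affine function of $y$, and the coefficient of $y$ is:
\[
H(u)=\tr_V\big(M(u)E_{10}g\big)=\varepsilon\,M(u)\,v_1.
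\]
Take the basis $b_0=v_1$, $b_1=v_0-v_1$ in every copy of $V$, and let $E'_{ab}$ be its matrix units. Since $\varepsilon(b_0)=1$ and $\varepsilon(b_1)=0$, the operator $H(u)$ is the $(0,0)$ entry of $M(u)$ in this basis. The exchange operators do not depend on the basis, so:
\[
H(u)=\sum_{a_1,\ldots,a_{L-1}\in\{0,1\}}\ \bigotimes_{j=1}^L\Big((u-\xi_j)\,\delta_{a_{j-1}a_j}+E'_{a_ja_{j-1}}\Big),
\qquad a_0=a_L=0.
\]

Consider a term in which some $a_j$ is not zero, and take the first such $j$. This term is diagonal on the factors before $j$ and acts as $E'_{10}$ on the $j$-th factor. So it strictly increases the lexicographic order of the basis vectors of $\ch$. Hence $H(u)$ is triangular, and its diagonal comes from the term in which all the $a_j$ vanish. The diagonal entries are:
\[
\prod_{j=1}^L(u-\xi_j+\eta_j),\qquad\eta\in\{0,1\}^L.
\]

Choose distinct $\xi_j$ with $|\xi_j|<1/2$. These $2^L$ polynomials are then distinct, and they take distinct values at some point $u_0$. As $\tau(u_0)/y$ tends to $H(u_0)$ when $y$ tends to infinity, the spectrum of $\tau(u_0)$ is simple for large $y$.
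\end{proof}

Fix such a point $u_0$. The spectrum of $\tau(u_0)$ is simple on a non-empty open subset of $\cd$. On this subset, Lemma \ref{lem:commute} shows that an eigenbasis of $\tau(u_0)$ diagonalizes every $\tau(u)$. The $2^L$ eigenvalues are distinct polynomials in $u$, and they belong to $\cz_k(y,\xi)$ by Lemmas \ref{lem:top} and \ref{lem:fusion}. By Lemma \ref{lem:bezout}, they form the whole list. Hence, for all $n\geq 0$:
\begin{equation}\label{eq:spec}
\tr\tau(0)^n=\sum_{p\in\cz_k(y,\xi)}p(0)^n.
\end{equation}

Both sides are holomorphic on the connected set $\cd$, so \eqref{eq:spec} holds on all of $\cd$. Take $\xi=0$ and use Lemmas \ref{lem:top} and \ref{lem:trace} to get \eqref{eq:main}. This ends the proof. Since \eqref{eq:spec} holds for all $n\geq0$, we have also shown that:
\begin{equation}\label{eq:char}
\det\big(\lambda-W(y)\big)=\prod_{p\in\cz_k(y)}\big(\lambda-p(0)\big).
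\end{equation}

\section{Proof of Theorems \ref{theo:algo} and \ref{theo:order}}\label{sec:small}

\subsection{The solutions for small $x$}

Set $x=1/y$ and $q=xp$. Then \eqref{eq:shape} and \eqref{eq:cong} become:
\begin{equation}\label{eq:q}
q(u)=-2xu^k+\big(1+(2-k)x\big)u^L+\cdots,
\qquad q(u)q(u-1)\equiv x^2\Delta(u)\pmod{u^L},
\end{equation}
and Theorem \ref{theo:main} reads $R_{n,k}(x)=\sum_q q(0)^n$.

We write $x=\delta^L$. For $0\leq a\leq L$, let $\Omega_a$ be the set of the $L$-th roots of $(-1)^{L+a+1}$. We call \emph{label} a set $A$ such that $A\subset\Omega_a$ with $a=|A|$. There are $2^L$ labels.

\begin{lem}\label{lem:branches}
For $\delta\neq0$ small, the solutions of \eqref{eq:q} are $2^L$ distinct polynomials $q_A$, indexed by the labels, whose coefficients are holomorphic at $\delta=0$. We have $q_\emptyset=(u+1)^L$ at $\delta=0$. If $|A|=a$, then $\Lambda_A=q_A(0)$ satisfies:
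\begin{equation}\label{eq:lead}
\Lambda_A=(-\delta^2)^a\Big(\prod_{\omega\in A}\omega\Big)\big(1+O(\delta)\big).
\end{equation}
If $L\geq3$, the last factor is $1-\frac2L\sigma_A\delta^2+O(\delta^3)$, where $\sigma_A=\sum_{\omega\in A}\omega$.
\end{lem}

\begin{proof}
Fix a label $A$ of size $a$. For unknowns $\theta=(\theta_\omega,\ \omega\in\Omega_a)$ close to $0$, set $\alpha_\omega=\delta^2\omega e^{\theta_\omega}$ and:
\[
F(u)=\prod_{\omega\in A}(u-\alpha_\omega),\qquad
G(u)=\prod_{\omega\in\Omega_a\setminus A}(u-\alpha_\omega),\qquad
q(u)=(\gamma-2xu)F(u)G(u+1).
\]
We take $\gamma=1+(2-k)x+2x(L-a-\sum_\omega\alpha_\omega)$, so that $q$ has the two leading coefficients required in \eqref{eq:q}. We have $q(u)q(u-1)=F(u)G(u)h(u)$, with:
\[
h(u)=(\gamma-2xu)(\gamma+2x-2xu)F(u-1)G(u+1).
\]
At $\delta=0$, we have $h(u)=(u-1)^a(u+1)^{L-a}$. So $h(0)\neq0$ for small $\delta$, and we may define $\psi$ as the Taylor polynomial of degree $L-1$ of $\Delta/h$ at $0$.

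Since $FG$ is monic of degree $L$, the congruence in \eqref{eq:q} is equivalent to $FG=u^L+x^2\psi$. For $\delta\neq0$ the $\alpha_\omega$ are distinct, so this holds if and only if they are all roots of $u^L+x^2\psi$. This condition can be written:
\begin{equation}\label{eq:theta}
e^{L\theta_\omega}=(-1)^{L+a}\,\psi(\alpha_\omega)\quad\text{for all }\omega\in\Omega_a.
\end{equation}
The right-hand side is holomorphic in $(\delta,\theta)$. It equals $1$ at $\delta=0$ for every $\theta$, because $\Delta(0)=(-1)^L$. The implicit function theorem gives a holomorphic solution $\theta(\delta)$ with $\theta(0)=0$. This defines $q_A$.

The roots of $q_A$ close to $0$ are $\delta^2\omega(1+o(1))$ for $\omega\in A$. So the $q_A$ are distinct, and by Proposition \ref{prop:count} there is no other solution. Formula \eqref{eq:lead} follows from:
\begin{equation}\label{eq:LA}
\Lambda_A=\gamma\prod_{\omega\in A}(-\alpha_\omega)\prod_{\omega\in\Omega_a\setminus A}(1-\alpha_\omega).
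\end{equation}

Assume now that $L\geq3$. Then $\gamma=1+O(\delta^3)$, $\alpha_\omega=\delta^2\omega+O(\delta^3)$ and $\sum_{\omega\in\Omega_a\setminus A}\omega=-\sigma_A$. We get $h(0)=(-1)^a(1+2\sigma_A\delta^2+O(\delta^3))$. At $\delta=0$, we have $\psi'(0)/\psi(0)=-2-(L-2a)$. Hence \eqref{eq:theta} gives:
\[
L\theta_\omega=\big((2a-L-2)\,\omega-2\sigma_A\big)\delta^2+O(\delta^3),
\qquad
\sum_{\omega\in A}\theta_\omega=-\Big(1+\frac2L\Big)\sigma_A\delta^2+O(\delta^3).
\]
The last product in \eqref{eq:LA} is $1+\sigma_A\delta^2+O(\delta^3)$. This gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{theo:algo}}

Let $q=q_\emptyset$. By \eqref{eq:q}, we have $q(u-1)\equiv x^2J_q(u)$ modulo $u^L$. Thus $q(u)-x^2J_q(u+1)$ is divisible by $(u+1)^L$. The two leading coefficients of $q$ show that the quotient is $1+kx-2xu$. Therefore $q=\Psi(q)$.

Consider polynomials in $u$ with coefficients in $\C[[\delta]]$ which are equal to $(u+1)^L$ at $\delta=0$. If two of them agree modulo $\delta^i$, then by \eqref{eq:Psi} their images under $\Psi$ agree modulo $x^2\delta^i$. It follows that $q_m\equiv q_\emptyset$ modulo $x^{2m}\delta$. The coefficients of $q_m$ belong to $\Z[[x]]$, since the only series to be inverted have constant term $1$. So $\Lambda=\Lambda_\emptyset$ belongs to $\Z[[x]]$, and $q_m(0)\equiv\Lambda$ modulo $x^{2m+1}$.

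By Theorem \ref{theo:main} and \eqref{eq:lead}, we have:
\[
R_{n,k}(x)=\Lambda^n+\sum_{A\neq\emptyset}\Lambda_A^n=\Lambda^n+O\big(|x|^{2n/L}\big).
\]
This proves a).

For b), we work modulo $x^{j+1}$. We apply $\Psi$ at most $j$ times, and we compute the $n$-th power by repeated squaring. This takes a number of additions and multiplications of integers which is polynomial in $k$, $j$ and $\log n$. As $0\leq r_j\leq(nk)^j$, all of them can be done modulo $(nk)^j+1$.

\subsection{Proof of Theorem \ref{theo:order}}

The upper bound follows from Lemma \ref{lem:trace} and the Cayley--Hamilton theorem.

Consider a recurrence for $R_{n,k}$, with characteristic polynomial $\pi$. In the field of Laurent series in $\delta$, we have $\sum_A\pi(\Lambda_A)\Lambda_A^n=0$ for all large $n$. The $\Lambda_A$ are not zero by \eqref{eq:lead}. Grouping equal terms and using a Vandermonde determinant, we get $\pi(\Lambda_A)=0$ for all $A$. So $\nu(k)$ is at least the number of distinct series $\Lambda_A$.

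If $L\leq2$, the $2^L$ series are distinct by \eqref{eq:lead}. Let $L\geq3$. By Lemma \ref{lem:branches}, the series $\Lambda_A$ determines $|A|$ and $\sigma_A$. Write $\Omega_a=\{\omega_a\zeta^i;\ 0\leq i<L\}$, with $\zeta$ a primitive $L$-th root of unity.

The numbers $\zeta^i$, $0\leq i<\varphi(L)$, are linearly independent over the rationals. So the labels of size $a$ contained in $\{\omega_a\zeta^i;\ 0\leq i<\varphi(L)\}$ have distinct sums. Summing over $a$, we get $2^{\varphi(L)}$ distinct series, which proves a).

If $L$ is prime, the only rational relations between the $\zeta^i$, $0\leq i<L$, are the multiples of $\sum_i\zeta^i=0$. Two labels with the same size and the same sum are then equal, which proves b).

\section{Examples}\label{sec:ex}

In this Section we write $\lambda=p(0)$.

\subsection{The m\'enage problem}

For $k=2$, we have $p(u)=-2u^2+yu+\lambda$, and \eqref{eq:cong} reads $\lambda(\lambda-2-y)=-1$. So the right-hand side of \eqref{eq:main} is $2T_n(1+y/2)$, where $T_n$ is the Chebyshev polynomial. Corollary \ref{cor:menage} gives Touchard's formula:
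\[
U_{n,2}=2\int_0^\infty e^{-s}\,T_n\Big(\frac s2-1\Big)\,ds
=\sum_{j=0}^n(-1)^j\frac{2n}{2n-j}\binom{2n-j}{j}(n-j)!.
\]

\subsection{Three forbidden seats}

For $k=3$, we have $p(u)=-2u^3+(y-1)u^2+cu+\lambda$. The two equations are:
\[
\lambda(1+y-c+\lambda)=1,\qquad c(1+y-c+\lambda)+\lambda(c-4-2y)=-2.
\]
The first one gives $c=1+y+\lambda-1/\lambda$. The second one then becomes:
\[
(\lambda-1)\big(\lambda^3-(y+2)\lambda^2-y\lambda+1\big)=0.
\]
This agrees with the denominator $(1-xz)(1-(1+2x)z-xz^2+x^3z^3)$ of the generating function of the rook polynomials found in \cite{Riordan}.

\subsection{Four forbidden seats}

For $k=4$, we have $p(u)=-2u^4+(y-2)u^3+bu^2+cu+\lambda$ and $\Delta(u)=-1+2u+2u^2+\cdots$. The first two equations give:
\[
b=c+y-\lambda-\frac1\lambda
\quad\text{and}\quad
(\lambda^2+1)\,c=\lambda^2(2\lambda+y+2).
\]
Substituting in the third one, we obtain:
\[
\lambda^4(2\lambda+y+2)^2+(\lambda^2+1)^2\big(\lambda^4-(y+4)\lambda^3-2\lambda^2-y\lambda+1\big)=0.
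\]
For large $y$, the eight values of $\lambda$ are distinct by Lemma \ref{lem:branches}. So the left-hand side is the characteristic polynomial \eqref{eq:char}. At $y=0$ it equals $(\lambda-1)^2(\lambda^3-\lambda^2-\lambda-1)^2$, in agreement with the tribonacci numbers found for the permanents in \cite{Whitehead}.

\subsection{The first rook numbers for general $k$}

From $\Delta/q_0=(u-1)^{k+1}$ and the identity $\sum_{i=0}^m(-1)^i\binom{k+1}{i}=(-1)^m\binom km$, two iterations of \eqref{eq:Psi} give:
\[
\Lambda=1+kx-\binom k2x^2+\left(k\binom k2+2\binom k3\right)x^3+O(x^4).
\]
Theorem \ref{theo:algo} yields $r_1=nk$ and $r_2=\binom n2k^2-n\binom k2$. The latter is equal to the direct count $\binom{nk}2-2n\binom k2$.

\section{Appendix - The relations \eqref{eq:RLL} and \eqref{eq:inv}}\label{sec:app}

Set $X=\sum_{a,b}E_{ab}\otimes e_{ba}$, so that $\cl(u)=u+X$. Since $P=\sum_{a,b}E_{ab}\otimes E_{ba}$, the commutation relations of $\mathfrak{gl}_2$ give:
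\[
[X_1,X_2]=\sum_{a,b,c}E_{ab}\otimes E_{ca}\otimes e_{bc}-\sum_{a,b,d}E_{ab}\otimes E_{bd}\otimes e_{da}=P(X_1-X_2).
\]
We also have $X_1P=PX_2$ and $X_2P=PX_1$. So the difference of the two sides of \eqref{eq:RLL} is:
\begin{multline*}
(u-v)[X_1,X_2]+P\big((u+X_1)(v+X_2)-(v+X_1)(u+X_2)\big)\\
=(u-v)\big([X_1,X_2]-P(X_1-X_2)\big)=0.
\end{multline*}
Finally, \eqref{eq:inv} follows from:
\[
[1\otimes e_{01},X]=\sum_aE_{a1}\otimes e_{0a}-\sum_bE_{0b}\otimes e_{b1}=-[E_{01}\otimes1,X].
\]

\end{document}
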